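\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\piorb}{\pi_1^{\mathit{orb}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
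\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title{Roots of unity in nonabelian cohomology:\\
cyclic and abelian coverings of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the action of the deck group on the character varieties of an infinite
abelian covering of a compact K\"ahler manifold. For a cyclic covering with finitely
generated fundamental group, we prove that the action has finite order, in every rank
and uniformly over all fields. Thus all semisimple local systems of a given rank
descend to one finite covering. Without finite generation, the same holds for
Zariski-dense representations in simple groups that do not come from a curve. For
coverings induced by maps to complex tori, we prove under finite generation that the
action has polynomial degree growth. In rank one, these statements go back to the
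conjecture of Beauville and Catanese.
\end{abstract}

\section{Overview of the paper}

\subsection{Introduction}

Let $X$ be a compact connected K\"ahler manifold, and put $\Gamma = \pi_1(X)$. By the
work of Green and Lazarsfeld \cite{GL} and Beauville \cite{Beauville}, the cohomology
support locus
\[
	\bigl\{ \, \xi \in \Hom(\Gamma, \CC^{\ast}) \bigm\vert H^1(X, \CC_{\xi}) \neq 0 \, \bigr\}
\]
consists of finitely many translated subtori, and those of positive dimension come
from maps to curves. The conjecture of Beauville and Catanese, proved by Simpson
\cite{Simpson} for projective $X$ and by Campana \cite{Campana-GL} in general, says
that the remaining points have finite order. Schnell \cite{Schnell} deduced Simpson's
theorem, in all degrees, from Kronecker's characterization of roots of unity, and
Wang \cite{Wang} extended this to K\"ahler manifolds.

One can read this as a theorem about infinite coverings. If $Y \to X$ is an abelian
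covering and $\pi_1(Y)$ is finitely generated, then the eigenvalues of the deck group
on $H^1(Y, \CC)$ are roots of unity. If the deck group is $\ZZ$, the action is also
semisimple, and so it has finite order \cite{BLW}.

In this paper, we replace the coefficient group $\CC$ by $\GL_n$. The first
cohomology of $Y$ then becomes the character variety of $\pi_1(Y)$, and the deck
group acts by polynomial automorphisms. For general closed manifolds, this action can
be chaotic: a fibered hyperbolic three-manifold gives a pseudo-Anosov map acting on
the character variety of a surface. We shall see that for K\"ahler manifolds, it is
as constrained as in rank one. The difficulty is that a local system on $Y$ has, to
begin with, no relation to any compact manifold, and so nonabelian Hodge theory does
not apply to it.

\subsection{Cyclic coverings}

If $N \subseteq \Gamma$ is a normal subgroup, $\rho$ a representation of $N$, and $g
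\in \Gamma$, we put $\rho^g(\gamma) = \rho(g \gamma g^{-1})$. Now fix a surjection
$\ell \colon \Gamma \to \ZZ$ with kernel $N$, and an element $t$ with $\ell(t) = 1$.
Let $Y$ and $X_m$ be the coverings of $X$ with fundamental groups $N$ and $\Gamma_m =
\ell^{-1}(m\ZZ)$.

\begin{theorem} \label{thm:main}
Suppose that $N$ is finitely generated. For every $n \geq 1$, there is an integer $m
\geq 1$ such that $\rho^{t^m} \simeq \rho$ for every field $k$ and every semisimple
representation $\rho \colon N \to \GL_n(k)$. Equivalently, every such representation
extends to $\Gamma_m$.
\end{theorem}

In particular, every semisimple complex local system on $Y$ is the pullback of a
local system on a compact K\"ahler manifold. The fact that $m$ does not depend on $k$
also has consequences for finite coverings.

\begin{corollary}
Suppose that $N$ is finitely generated.
\begin{enumerate}
\item If $N$ has a faithful semisimple representation, then $\Gamma$ is linear.
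\item For every $n$, there is an $m$ such that, for all prime powers $q$, all Galois
coverings of $Y$ with group $\SL_n(\FF_q)$ are Galois over $X_m$.
\end{enumerate}
\end{corollary}

\begin{proof}
An extension of a faithful representation, together with $\ell$, embeds $\Gamma_m$
into $\GL_n(k) \times \ZZ$; and linearity passes to finite extensions. The second
assertion holds because $t^m$ normalizes the kernel of every irreducible
representation of rank $n$.
\end{proof}

\begin{example}
For $d \geq 2$, cocompact arithmetic lattices of the simplest type in
$\mathrm{PU}(d,1)$ have subgroups of finite index that map onto $\ZZ$ with finitely
generated kernel \cite{LIP}. Such a kernel $N$ has infinite covolume, and for $d = 2$,
it is not finitely presented. Nevertheless, each of its semisimple representations
extends to a lattice.
\end{example}

\subsection{Coverings that come from curves}

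A \emph{pencil} is a surjective holomorphic map $X \to B$ with connected fibers onto
a compact Riemann surface. The multiple fibers give $B$ an orbifold structure, and
for a smooth fiber $X_b$, one has an exact sequence \cite{Catanese}
\begin{equation} \label{eq:pencil}
	\pi_1(X_b) \to \Gamma \to \piorb(B) \to 1.
\end{equation}
The pencil is \emph{hyperbolic} if the orbifold has negative Euler characteristic.
Napier and Ramachandran \cite{NR} showed that $N$ is finitely generated unless $\ell$
is pulled back along a hyperbolic pencil. In that case, $N$ maps onto a free group of
infinite rank, and Theorem~\ref{thm:main} fails. For representations in simple
groups, the curve accounts for all of the failure.

\begin{theorem} \label{thm:pencil}
Let $\ell \colon \Gamma \to \ZZ$ be any surjection, and let $G$ be a simple complex
algebraic group of adjoint type. There is an integer $m \geq 1$ such that every
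Zariski-dense representation $\rho \colon N \to G$ has one of the following
properties:
\begin{enumerate}
\item It extends to $\Gamma_m$.
\item It factors through the image of $N$ in $\piorb(B)$, for a hyperbolic pencil $X
\to B$ along which $\ell$ is pulled back.
\end{enumerate}
\end{theorem}

It follows that nonabelian cohomology stabilizes in the tower of finite cyclic
coverings.

\begin{corollary}
For every $j \geq 1$, every Zariski-dense representation $\rho \colon \pi_1(X_j) \to
G$ either factors through such a pencil, or extends to $\pi_1(X_{\gcd(j,m)})$.
\end{corollary}

\begin{proof}
The subgroup $\rho(N)$ is nontrivial and normal in the image, hence Zariski dense.
Its centralizer is trivial, so an extension of $\rho\vert_N$ to $\Gamma_i$ is unique.
One exists if and only if $t^i$ fixes the conjugacy class of $\rho\vert_N$. The
integers $i$ with this property form a group, which contains $j$ and, in the first
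case of the theorem, also $m$.
\end{proof}

\subsection{Abelian coverings}

For deck groups of higher rank, the action on $H^1(Y, \CC)$ can have nontrivial
Jordan blocks. The statement that generalizes is polynomial growth. Given a finitely
generated group $N$, embed $\Hom(N, \GL_n(\CC))$ into an affine space by the matrix
entries of a finite symmetric set of generators. The \emph{degree} of a regular
function $c$ is the infimum of all $\kappa \geq 0$ such that $c(\rho) =
O(\abs{\rho}^{\kappa})$.

\begin{theorem} \label{thm:abelian}
Let $X \to A$ be a holomorphic map to a compact complex torus, and suppose that the
kernel $N$ of $\Gamma \to \pi_1(A)$ is finitely generated. For every $n \geq 1$,
there is a constant $\kappa$ such that, for each $\gamma \in N$, the function $\rho
\mapsto \tr \rho^q(\gamma)$ on $\Hom(N, \GL_n(\CC))$ has degree
$O(\abs{q}^{\kappa})$ as $q$ goes to infinity in $\Gamma/N$.
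\end{theorem}

For the Albanese map, the hypothesis means that $X$ has no hyperbolic pencil of
positive genus \cite{Delzant}. For $n = 1$, the conclusion says that $\Gamma/N$ acts
with polynomial growth on $H_1(N, \ZZ)$, which by Kronecker's theorem means that its
eigenvalues are roots of unity. We use this known case in the proof of
Theorem~\ref{thm:abelian}, but not for the results about cyclic coverings.

\begin{example}
One cannot expect finite order in Theorem~\ref{thm:abelian}. Let $L$ be a very ample
line bundle on an abelian surface $A$. The construction of Campana
\cite{Campana-nil} and Carlson and Toledo \cite{CT} gives a projective surface $X \to
A \times A$ whose fundamental group is the central extension of $\pi_1(A \times A)$
by $\ZZ$ with class $c_1(L \boxtimes L^{-1})$. Compose with the difference map to
$A$. The class vanishes on the diagonal, and so $N \simeq \ZZ^5$. The action of
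$\pi_1(A)$ on $N$ is unipotent and nontrivial.
\end{example}

\subsection{The method and earlier work}

As in \cite{Schnell}, finite order comes from a Hodge-theoretic bound on absolute
values, followed by a version of Kronecker's theorem. We bound the eigenvalues of
$\rho(t^j \gamma t^{-j})$, over every local field, when $\gamma$ is a loop in a leaf
of the holomorphic one-form with real part $\ell$. A Lefschetz theorem by Simpson
\cite{Simpson-L} provides enough such loops; Delzant \cite{Delzant} used the same
theorem to study solvable quotients of $\Gamma$. The analytic tool is a weighted form
of the Bochner formula of Siu \cite{Siu} and Sampson \cite{Sampson}, extended to
buildings by the regularity theory of Gromov and Schoen \cite{GS}. Different weights
give Theorems~\ref{thm:main} and~\ref{thm:abelian}.

The model for our estimate is a theorem of Kim, Wan, and Zhang \cite{KWZ}, which
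refines one by Toledo \cite{Toledo}: in a smooth family of compact curves, the
reciprocal of the energy of the harmonic maps is superharmonic. Over the base $\CC$,
it must therefore be constant. Our leaves form a family over $\CC$, but they are
usually noncompact, and some are singular.

\begin{note}
When $N$ is a surface group, Bregman and Zhang \cite{BZ} proved that a K\"ahler group
with abelian quotient $\Gamma/N$ is virtually a product. Nicol\'as \cite{Nicolas}
obtained related results by using actions on trees. Here we assume nothing about the
structure of $N$.
\end{note}

\section{Preparation for the proof}

Let $\omega$ be a K\"ahler form on $X$, and let $\Xt$ be the universal covering.
After replacing $X$ by $X \times \PP^1$ if necessary, we may assume that $d = \dim X
\geq 2$. We put $d^c = i(\bar{\partial} - \partial)$. The letter $C$ denotes a
positive constant that may change from line to line.

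\subsection{Leaves of a holomorphic one-form}

Let $\theta \neq 0$ be a holomorphic one-form on $X$, and let $\phi_{\theta} \colon
\Xt \to \CC$ be a primitive. We need the following result from \cite{Simpson-L}.

\begin{theorem}[Simpson] \label{thm:Simpson}
Either $\theta$ is pulled back along a pencil, or the fibers of $\phi_{\theta}$ are
connected.
\end{theorem}

\begin{definition}
If $\theta$ is pulled back along a hyperbolic pencil, we let $K_{\theta}$ be the
kernel of $\Gamma \to \piorb(B)$. Otherwise, we let $K_{\theta}$ be the kernel of the
period homomorphism $\gamma \mapsto \int_{\gamma} \theta$.
\end{definition}

\begin{lemma} \label{lem:loops}
For every $\gamma \in K_{\theta}$, there is a path from some point $x \in \Xt$ to
$\gamma x$ that lies in a fiber of $\phi_{\theta}$ and avoids the zeros of $\theta$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is pulled back along a pencil. If the pencil is not hyperbolic,
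then $B$ is an elliptic curve and there are no multiple fibers. In both cases,
\eqref{eq:pencil} shows that $K_{\theta}$ is the image of $\pi_1(X_b)$ for a general
point $b \in B$, and we can lift a loop in $X_b$. If there is no such pencil, take a
nonempty regular fiber of $\phi_{\theta}$. It is stable under $\gamma$, and connected
by Theorem~\ref{thm:Simpson}.
\end{proof}

\begin{lemma} \label{lem:fg}
Let $N \subseteq \Gamma$ be a finitely generated normal subgroup with abelian
quotient. If the periods of $\Re \theta$ vanish on $N$, then $\theta$ is not pulled
back along a hyperbolic pencil.
\end{lemma}

\begin{proof}
Otherwise, the image of $N$ in $\piorb(B)$ would be an infinite, finitely generated
normal subgroup of infinite index. A cocompact Fuchsian group has no such subgroup.
\end{proof}

\subsection{Spaces of norms}

By a \emph{local field} $k$, we mean $\CC$ or a finite extension of $\QQ_p$ or
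$\FF_p((z))$, with the absolute value that extends the usual one. Let $\Delta$ be the
space of Hermitian norms on $k^n$ if $k = \CC$, and of ultrametric norms otherwise.
Two norms have a common orthogonal basis, and their distance is the Euclidean length
of the vector of logarithmic ratios on that basis. This makes $\Delta$ a complete
CAT(0) space; it is a symmetric space or a locally finite Euclidean building.

For $g \in \GL_n(k)$, let $\norm{g}$ be the larger of the operator norms of $g$ and
$g^{-1}$ for the standard norm $p_0$, and let $L(g) = \inf_p \dist(p, gp)$. For every
eigenvalue $\lambda$ of $g$, we have
\begin{equation} \label{eq:length}
	\bigl\lvert \log \abs{\lambda} \bigr\rvert \leq L(g) \leq \dist(p_0, g p_0)
		\leq \sqrt{n} \log \norm{g}.
\end{equation}

For the rest of Section~2, $N \subseteq \Gamma$ is a normal subgroup of infinite
index, $Y = \Xt/N$, and $\rho \colon N \to \GL_n(k)$ is a representation. A map $u$
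to $\Delta$ is \emph{equivariant} if $u(\nu x) = \rho(\nu) u(x)$ for $\nu \in N$.

\begin{lemma} \label{lem:interpolate}
To every equivariant map $p \colon \Gamma \to \Delta$, one can associate a locally
Lipschitz equivariant map $u_0 \colon \Xt \to \Delta$ with the following property.
For every compact set $D \subseteq \Xt$, there are a finite set $\Sigma \subseteq
\Gamma$ and a constant $C$, independent of $k$, $\rho$, and $p$, such that for all $g
\in \Gamma$,
\[
	\abs{du_0} \leq C \max_{s,s' \in \Sigma} \dist \bigl( p(gs), p(gs') \bigr)
		\quad \text{on $gD$.}
\]
\end{lemma}

\begin{proof}
Choose a smooth triangulation of $X$, order its vertices, and lift them to points
$x_i \in \Xt$. Put $u_0(g x_i) = p(g)$, and extend over each simplex, by induction on
the dimension, as the geodesic cone from its first vertex. Since the distance on
$\Delta$ is convex, the Lipschitz constant on a simplex is at most a fixed multiple
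of the diameter of the image of its vertices.
\end{proof}

\subsection{Energy along the leaves}

An equivariant map $u$ of locally finite energy pulls the metric of $\Delta$ back to
a measurable quadratic form on $Y$ \cite[\S2.3]{KS}. Let $\psi_u$ be the semipositive
$(1,1)$-form with $\psi_u(\xi, J\xi) = \abs{du(\xi)}^2 + \abs{du(J\xi)}^2$. Up to a
constant factor, $\psi_u \wedge \omega^{d-1}$ is the energy density of $u$. Likewise,
\[
	\mu_{\theta}(u) = \psi_u \wedge i\theta \wedge \bar{\theta} \wedge \omega^{d-2}
\]
is a constant multiple of $\abs{\theta}^2$ times the energy density of $u$ along the
leaves of $\theta$. The following length-area estimate relates it to eigenvalues.

\begin{lemma} \label{lem:area}
Let $\gamma \in N \cap K_{\theta}$. There are a compact set $D \subseteq \Xt$ and a
constant $C$, independent of $k$ and $\rho$, such that
\[
	L \bigl( \rho(\gamma) \bigr)^2 \leq C \int_D \mu_{\theta}(u)
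\]
for every locally Lipschitz equivariant map $u$ on an $N$-invariant neighborhood of
$D$. The same $D$ and $C$ work for all holomorphic one-forms $\theta'$ sufficiently
close to $\theta$ that satisfy $\int_{\gamma} \theta' = 0$.
\end{lemma}

\begin{proof}
The functions $\phi_{\theta'}$ descend to $\Xt/\langle \gamma \rangle$.
Lemma~\ref{lem:loops} gives a smooth loop $c$ in the regular part of a fiber of
$\phi_{\theta}$ on this quotient. The tangent bundle of the fiber is trivial along
$c$. We can therefore choose smooth coordinates $(z_1, \dotsc, z_d) \in \CC^d$
centered at $c(s)$, depending smoothly on $s \in S^1$, such that the fiber is tangent
to $z_1 = 0$. Now replace $z_1$ by $\phi_{\theta'} - \phi_{\theta'}(c(0))$. For
$\theta'$ close to $\theta$, the inverse function theorem gives a fixed ball $U
\subseteq \CC^d$ and maps
\[
	H \colon S^1 \times U \to \Xt/\langle \gamma \rangle
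\]
such that each $H(s, \cdot)$ is an open embedding, and each $H(\cdot, z)$ is a loop
homotopic to $c$ in the regular part of a fiber of $\phi_{\theta'}$. The derivatives
of $H$ and of the inverse maps $H(s, \cdot)^{-1}$ are uniformly bounded.

Each of these loops lifts to a path from a point $x$ to $\gamma x$, and its image
under $u$ has length at least $L(\rho(\gamma))$. Apply the Cauchy-Schwarz inequality
and integrate over $z \in U$.
\end{proof}

\subsection{A weighted Bochner formula}

In this section, $\omega$ may be any K\"ahler form on $Y$. Let $f$ be a positive
smooth function on $Y$, let $\Omega \subseteq Y$ be a relatively compact open set
with smooth boundary, and let $u_0$ be a locally Lipschitz equivariant map. Among
equivariant maps over $\Omega$ with the boundary values of $u_0$, we minimize
\[
	\int_{\Omega} f^2 \, \psi_u \wedge \omega^{d-1}.
\]
Up to a constant factor, this is the usual energy for the Riemannian metric
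multiplied by $f^{2/(d-1)}$. A minimizer exists by the convexity argument of
\cite[Theorem~2.2]{KS}, which applies without change because the distance between two
equivariant maps is a function on $\Omega$. The minimizer is locally Lipschitz
\cite[Theorem~2.4.6]{KS}, and smooth if $k = \CC$.

\begin{proposition} \label{prop:Bochner}
Let $u$ be the minimizer. For every smooth function $\eta \geq 0$ with compact
support in $\Omega$, one has
\[
	\int_{\Omega} \bigl( 2 \eta f \, dd^c f - f^2 \, dd^c \eta \bigr)
		\wedge \psi_u \wedge \omega^{d-2} \leq 0.
\]
\end{proposition}

\begin{proof}
Put $\psi = \psi_u$, and suppose first that $k = \CC$. Then $u$ is a Hermitian metric
on a flat bundle. Write the flat connection as $\nabla + \Psi$, with $\nabla$ unitary
and $\Psi = \beta + \beta^{\ast}$ self-adjoint, where $\beta$ has type $(1,0)$.
Flatness means that $\nabla \Psi = 0$ and $\nabla^2 = -\Psi \wedge \Psi$. Put $\Psi^c
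= i(\beta^{\ast} - \beta)$ and $S = \nabla \Psi^c$. Then $S$ has type $(1,1)$, and
\begin{gather*}
	\psi = \tr(\Psi \wedge \Psi^c), \qquad d\psi = -\tr(\Psi \wedge S), \qquad
		d^c \psi = -\tr(S \wedge \Psi^c), \\
	dd^c \psi = -\tr(S \wedge S) + 8 \tr \bigl( \beta^2 \wedge (\beta^2)^{\ast} \bigr).
\end{gather*}
The last identity is the formula of Siu and Sampson. The Euler-Lagrange equation for
$u$ is $\nabla(f^2 \Psi^c) \wedge \omega^{d-1} = 0$. It says that
\[
	\Theta = f S + df \wedge \Psi^c + \Psi \wedge d^c f,
\]
the $(1,1)$-part of $f^{-1} \nabla(f^2 \Psi^c)$, is primitive. Since $\Theta$ is
self-adjoint, we get $-\tr(\Theta \wedge \Theta) \wedge \omega^{d-2} = c_d
\abs{\Theta}^2 \omega^d$ with $c_d > 0$. Expanding the square gives
\[
	\tr(\Theta \wedge \Theta) = f^2 \tr(S \wedge S) - d(f^2) \wedge d^c \psi
		+ d^c(f^2) \wedge d\psi - 2 \, df \wedge d^c f \wedge \psi.
\]
The two middle terms are the negatives of those in the Leibniz rule for $dd^c(f^2
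\psi)$. Therefore
\begin{equation} \label{eq:Bochner}
	dd^c(f^2 \psi) = 2 f \, dd^c f \wedge \psi - \tr(\Theta \wedge \Theta)
		+ 8 f^2 \tr \bigl( \beta^2 \wedge (\beta^2)^{\ast} \bigr).
\end{equation}
After multiplication by $\eta \, \omega^{d-2}$, the last two terms are nonnegative,
and the assertion follows from Stokes' theorem.

Now let $k$ be non-archimedean. By a partition of unity, we may work on a small ball.
According to \cite[Theorem~6.4]{GS}, there is a closed set $Z$ of Hausdorff
codimension at least two, outside of which $u$ maps locally into an apartment.
Moreover, there are Lipschitz functions $0 \leq \chi_j \leq 1$ that vanish near $Z$,
converge to $1$ outside of $Z$, and satisfy
\begin{equation} \label{eq:cutoff}
	\int \bigl( 1 + \abs{\nabla du} \bigr) \, \abs{d\chi_j} \to 0.
\end{equation}
(To get the term $1$, apply the theorem to $(u,v)$, with values in $\Delta \times
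\RR$, where $v$ is a local harmonic function with nowhere vanishing Hessian.)

Outside of $Z$, the computation above is valid with $\Psi = du$, viewed as a diagonal
matrix; in particular, $\beta^2 = 0$. The bounded form $T = f^2 \psi \wedge
\omega^{d-2}$ thus satisfies
\[
	dd^c T = 2 f \, dd^c f \wedge \psi \wedge \omega^{d-2} + c_d \abs{\Theta}^2 \omega^d,
	\qquad
	\abs{d^c T} \leq C \bigl( 1 + \abs{\Theta} \bigr) \leq C \bigl( 1 + \abs{\nabla du} \bigr).
\]
For a test function $\zeta$, Stokes' theorem for $\chi_j \zeta^2 \, d^c T$ and
\eqref{eq:cutoff} give
\[
	\int \chi_j \zeta^2 \abs{\Theta}^2 \leq C + C \int \chi_j \abs{\zeta} \abs{\Theta},
\]
and so $\Theta$ is locally square-integrable by Fatou's lemma. We can now apply
Stokes' theorem to $\chi_j (\eta \, d^c T - d^c \eta \wedge T)$ and pass to the
limit. The result is $\int \eta \, dd^c T = \int dd^c \eta \wedge T$, with both
integrals taken over the complement of $Z$. This proves the assertion.
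\end{proof}

\section{Proof of the theorems about cyclic coverings}

We return to a surjection $\ell \colon \Gamma \to \ZZ$ with kernel $N$, not
necessarily finitely generated. Let $\theta$ be the holomorphic one-form with $[\Re
\theta] = \ell$, and abbreviate $K = K_{\theta}$ and $\mu = \mu_{\theta}$. Note that
$K \subseteq N$. The function $h = \Re \phi_{\theta}$ descends to a proper function
on $Y$, with $h \circ t = h + 1$ and $2 \, dh \wedge d^c h = i \theta \wedge
\bar{\theta}$.

\subsection{Bounding the eigenvalues}

\begin{proposition} \label{prop:bound}
Let $\gamma \in K$ and $n \geq 1$. There are a finite set $\Sigma \subseteq N$ and a
constant $C$ such that
\[
	L \bigl( \rho(t^j \gamma t^{-j}) \bigr) \leq C \max_{\nu \in \Sigma} \log \norm{\rho(\nu)}
\]
for every local field $k$, every $\rho \colon N \to \GL_n(k)$, and every $j \in \ZZ$.
\end{proposition}

\begin{proof}
All constants in the proof are independent of $k$, $\rho$, and $j$. If we apply
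Lemma~\ref{lem:area} to $u \circ t^j$, we find $b \geq 1$ such that
\begin{equation} \label{eq:slab}
	L \bigl( \rho(t^j \gamma t^{-j}) \bigr)^2 \leq C \int_{\abs{h - j} \leq b} \mu(u)
\end{equation}
for every locally Lipschitz equivariant map $u$ over a neighborhood of this subset of
$Y$. Apply Lemma~\ref{lem:interpolate} with $p(\nu t^i) = \rho(\nu) p_0$. By
\eqref{eq:length}, we obtain a map $u_0$ and a finite set $\Sigma \subseteq N$,
independent of $\rho$, with
\[
	\int_{\abs{h} \leq 3b+2} \mu(u_0) \leq C M^2, \qquad
		M = \max_{\nu \in \Sigma} \log \norm{\rho(\nu)}.
\]
This settles the case $\abs{j} \leq 2b+2$. For $a = \abs{j} > 2b+2$, we argue in
three steps.

\paragraph{Step 1}
We construct a weight. Choose smooth even functions $\sigma, \tau \geq 0$ of integral
$1$, supported in $[-1,1]$ and $[-b-1, b+1]$ respectively, with $\tau > 0$ on
$[-b,b]$. Put
\[
	w_a(x) = \frac{1}{a} \int_{\abs{x}}^{\infty} \bigl( s - \abs{x} \bigr)
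		\bigl( \tau(s-a) + \tau(s-2a) - 4 \sigma(s) \bigr) \, ds.
\]
This function is smooth, because its one-sided derivatives at $0$ vanish. It has
compact support, takes values in $[0,3]$, and is at least $1/2$ for $\abs{x} \leq
a+b$. Let $w = w_a + \sum_{i > a} \delta_i w_i$, where the numbers $\delta_i > 0$ have
sum at most $1$, and decrease so rapidly that $f = w \circ h$ satisfies $\int_Y f^2
\mu(u_0) < \infty$. Then $0 < w \leq 6$, and
\begin{equation} \label{eq:weight}
	w w'' \geq
	\begin{cases}
		-C/a & \text{on $[-1,1]$,} \\
		1/(Ca) & \text{on $[j-b, j+b]$,} \\
		0 & \text{elsewhere.}
	\end{cases}
\end{equation}

\paragraph{Step 2}
We stretch the metric in the direction transverse to the leaves. Fix $R > a+b$ and a
relatively compact open set $\Omega$ with smooth boundary that contains $\{\abs{h}
\leq 2R\}$. For $s > 0$, let $u_s$ be the minimizer on $\Omega$, with weight $f^2$ and
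boundary values $u_0$, for the K\"ahler form $\omega_s = \omega + s \, i \theta \wedge
\bar{\theta}$. The functional being minimized is
\[
	\int_{\Omega} f^2 \psi_u \wedge \omega^{d-1} + (d-1) s \int_{\Omega} f^2 \mu(u).
\]
Let $I$ be the infimum of $\int_{\Omega} f^2 \mu(v)$ over all equivariant maps $v$ of
finite energy with the given boundary values. By comparing $u_s$ with any fixed $v$,
we see that
\begin{equation} \label{eq:limit}
	\lim_{s \to \infty} \int_{\Omega} f^2 \mu(u_s) = I \leq \int_Y f^2 \mu(u_0).
\end{equation}

We need a similar bound near $h = 0$. Let $\chi$ be a smooth function of $h$ with
values in $[0,1]$, equal to $1$ for $\abs{h} \leq 1$ and to $0$ for $\abs{h} \geq 2$.
Let $v_s(x)$ be the point at fraction $\chi(x)$ of the geodesic from $u_s(x)$ to
$u_0(x)$. Because $\chi$ is constant along the leaves, convexity of the distance
gives $\mu(v_s) \leq (1-\chi) \mu(u_s) + \chi \mu(u_0)$. Consequently,
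\[
	I \leq \int_{\Omega} f^2 \mu(u_s) + \int_{\Omega} \chi f^2 \bigl( \mu(u_0) - \mu(u_s) \bigr).
\]
Together with \eqref{eq:limit} and the bounds on $w$, this shows that
\begin{equation} \label{eq:center}
	\limsup_{s \to \infty} \int_{\abs{h} \leq 1} \mu(u_s) \leq C M^2.
\end{equation}

\paragraph{Step 3}
Let $\eta \geq 0$ be a smooth function on $\RR$, equal to $1$ on $[-R,R]$ and
supported in $[-2R,2R]$, with $\abs{\eta''} \leq C/R^2$. Apply
Proposition~\ref{prop:Bochner} to $u_s$ and $\eta \circ h$. We have $dd^c h = 0$, and
$\theta \wedge \omega_s^{d-2} = \theta \wedge \omega^{d-2}$. The parameter $s$
therefore disappears from the inequality, which becomes
\[
	\int_{\Omega} \bigl( 2 \eta w w'' - w^2 \eta'' \bigr)(h) \, \mu(u_s) \leq 0.
\]
Because of \eqref{eq:weight}, this implies that
\[
	\int_{\abs{h-j} \leq b} \mu(u_s) \leq C \int_{\abs{h} \leq 1} \mu(u_s)
		+ \frac{Ca}{R^2} \int_{\Omega} f^2 \mu(u_s).
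\]
Let $s \to \infty$. From \eqref{eq:slab}, \eqref{eq:limit}, and \eqref{eq:center}, we
get
\[
	L \bigl( \rho(t^j \gamma t^{-j}) \bigr)^2 \leq C M^2 + \frac{Ca}{R^2} \int_Y f^2 \mu(u_0),
\]
and it remains to let $R \to \infty$.
\end{proof}

\subsection{A version of Kronecker's theorem}

\begin{lemma} \label{lem:Kronecker}
Let $R$ be an integral domain, generated as a ring by $r_1, \dotsc, r_p$, and let $P
\subseteq R$. Suppose that there is a constant $C$ such that
\[
	\abs{x(c)} \leq C \max \bigl( 1, \abs{x(r_1)}, \dotsc, \abs{x(r_p)} \bigr)^C
\]
for every $c \in P$ and every homomorphism $x$ from $R$ to a local field. Then $P$ is
finite.
\end{lemma}

\begin{proof}
We use Noether normalization. In characteristic $0$, we may invert an integer $M$ and
assume that $R$ is finite over $R_0 = \ZZ[1/M][y_1, \dotsc, y_e]$. In positive
characteristic, $R$ is finite over a polynomial ring $R_0$ over the prime field. The
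minimal polynomial of $c \in P$ has bounded degree, and its coefficients lie in
$R_0$. It suffices to show that only finitely many coefficients occur.

Specialize the variables $y$ to elements of a local field. By going up, each root of
the specialized polynomial equals $x(c)$ for an extension $x$ of the specialization to
$R$. As the $r_i$ are integral over $R_0$, every coefficient $a$ satisfies
\[
	\abs{a(y)} \leq C \max \bigl( 1, \abs{y_1}, \dotsc, \abs{y_e} \bigr)^C,
\]
with $C$ independent of $c$. This bounds the degree of $a$, which is enough in
positive characteristic. In characteristic $0$, the polynomial $a$ is now determined
by its values on a fixed finite subset of $\ZZ^e$. These values lie in $\ZZ[1/M]$,
and are bounded at infinity and at the primes dividing $M$. There are only finitely
many such numbers.
\end{proof}

\begin{proposition} \label{prop:finite}
Let $R$ be a finitely generated integral domain, let $\rho \colon N \to \GL_n(R)$ be
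a representation, and let $\gamma \in K$. Then the matrices $\rho(t^j \gamma
t^{-j})$, for $j \in \ZZ$, have only finitely many characteristic polynomials.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bound} and \eqref{eq:length}, the coefficients of these
polynomials satisfy the hypothesis of Lemma~\ref{lem:Kronecker}.
\end{proof}

\subsection{Finite order of the monodromy}

We can now prove Theorem~\ref{thm:main}. Since $N$ is finitely generated,
Lemma~\ref{lem:fg} shows that $K$ is the kernel of the periods of $\theta$. In
particular, $\Gamma/K$ is abelian.

\paragraph{Step 1}
We find $m_1 \geq 1$ such that $\rho$ and $\rho^{t^{m_1}}$ have the same
characteristic polynomials on $K$, for all $\rho$ of rank at most $n$ over all
fields. It is enough to treat one rank at a time. Let $\mathcal{O}$ be the coordinate
ring of the scheme $\Hom(N, \GL_n)$ over $\ZZ$, modulo nilpotents. It embeds into a
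finite product of finitely generated domains, and $t$ acts on it by an automorphism.
Let $c \in \mathcal{O}$ be a coefficient of the characteristic polynomial of an
element of $K$. By Proposition~\ref{prop:finite}, the orbit of $c$ under $t$ is
finite.

The ring $\mathcal{O} \otimes_{\ZZ} \mathcal{O}$ is Noetherian, and so the ideal
generated by all of the elements $c \otimes 1 - 1 \otimes c$ is generated by finitely
many of them. Choose $m_1$ such that $t^{m_1}$ fixes the corresponding functions $c$.
Then the whole ideal vanishes at the point $(\rho, \rho^{t^{m_1}})$, as required.

\paragraph{Step 2}
We show that $\varphi = t^{m_1}$ acts trivially on $H^1(Y, \RR) = \Hom(N, \RR)$. Let
$\alpha$ be such a class. Step~1, applied to the character $e^{\alpha}$, shows that
$\varphi \alpha - \alpha$ vanishes on $K$. It is therefore the restriction of a class
$\alpha' \in H^1(X, \RR)$. In the exact sequence of the cyclic covering $Y \to
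X_{m_1}$,
\[
	H^1(Y, \RR) \xrightarrow{\varphi - 1} H^1(Y, \RR) \to H^2(X_{m_1}, \RR),
\]
the second arrow takes $\alpha'\vert_Y$ to a nonzero multiple of the pullback of
$\alpha' \cup \ell$. Hence $\alpha' \cup \ell = 0$ on $X_{m_1}$, and also on $X$.

Write $\alpha' = [\Re \theta']$ with $\theta'$ holomorphic. The component of type
$(2,0)$ gives $\theta' \wedge \theta = 0$. If the two forms were linearly
independent, the Castelnuovo-de Franchis theorem would contradict Lemma~\ref{lem:fg}.
Thus $\theta' = c\theta$, and $c$ is real because $i\theta \wedge \bar{\theta}$ is not
exact. It follows that $\alpha'$ vanishes on $N$, and so $\varphi \alpha = \alpha$.
After replacing $m_1$ by a multiple, we may assume that $\varphi$ acts trivially on
the finitely generated group $H_1(N, \ZZ)$.

\paragraph{Step 3}
Let $\rho$ be irreducible of rank $r \leq n$ over an algebraically closed field. The
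restrictions of $\rho$ and $\rho^{\varphi}$ to the normal subgroup $K$ are
semisimple, and therefore isomorphic by Step~1 and the Brauer-Nesbitt theorem. The
abelian group $N/K$ has an eigenvector in $\Hom_K(\rho, \rho^{\varphi})$. This means
that
\[
	\rho^{\varphi} \simeq \rho \otimes \xi
\]
for a character $\xi$ of $N/K$. By Step~2, $\varphi$ fixes both $\det \rho$ and
$\xi$. Thus $\xi^r = 1$ and $\rho^{\varphi^r} \simeq \rho \otimes \xi^r = \rho$.

Put $m = n! \, m_1$. By passing to composition factors over the algebraic closure, we
see that $\rho$ and $\rho^{t^m}$ have the same characteristic polynomials for every
$\rho \colon N \to \GL_n(k)$. If $\rho$ is semisimple, they are isomorphic. Sending
$t^m$ to an isomorphism between them extends $\rho$ to $\Gamma_m = N \rtimes \langle
t^m \rangle$. This proves Theorem~\ref{thm:main}. \qed

\subsection{The case of a pencil}

To prove Theorem~\ref{thm:pencil}, we need a substitute for Step~1.

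\begin{lemma} \label{lem:pencil}
Suppose that $\theta$ is pulled back along a hyperbolic pencil. For every $n$, there
is an integer $m_1 \geq 1$ with the following property. If $\sigma \colon N \to
\GL_n(\CC)$ is irreducible on $K$, then the character of $(\sigma \otimes
\sigma^{\vee})\vert_K$ is invariant under $t^{m_1}$.
\end{lemma}

\begin{proof}
The group $K$ is finitely generated by \eqref{eq:pencil}. Inside the scheme $\Hom(K,
\GL_n)$, let $Z$ be the reduced locally closed subscheme of absolutely irreducible
representations whose characteristic polynomials are invariant under $N$. It is
stable under $t$, and is covered by finitely many integral affine subschemes
$\operatorname{Spec} R$.

Let $\sigma \colon K \to \GL_n(R)$ be the universal representation on one of them.
Its image spans the matrix algebra $M_n(R)$, by Burnside's theorem and Nakayama's
lemma. For $\nu \in N$, the representations $\sigma$ and $\sigma^{\nu}$ are conjugate
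over an algebraic closure of the fraction field. The rule $\sigma(\gamma) \mapsto
\sigma^{\nu}(\gamma)$ therefore defines an $R$-linear automorphism of $M_n(R)$. In
this way, $\sigma \otimes \sigma^{\vee}$ extends to a representation $N \to
\GL_{n^2}(R)$. By Proposition~\ref{prop:finite}, each function $\tr (\sigma \otimes
\sigma^{\vee})(\gamma)$ on $Z$ has a finite orbit under $t$. Since $Z \times Z$ is
Noetherian, we get a common period as in Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Let $\mathfrak{g}$ be the Lie algebra of $G$. If $\theta$ is not pulled back along a
hyperbolic pencil, then $N$ is finitely generated \cite{NR}; put $N' = N$ and $V =
\mathfrak{g}$. Otherwise, put $N' = K$ and $V = \mathfrak{g} \otimes
\mathfrak{g}^{\vee}$. In the second case, we may assume that $\rho(K) \neq 1$, and
then $\rho(K)$ is Zariski dense because $G$ is simple.

Apply Theorem~\ref{thm:main} or Lemma~\ref{lem:pencil} to $\Ad \rho$. We obtain $m_1$,
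independent of $\rho$, such that $\rho$ and $\rho' = \rho^{t^{m_1}}$ give the same
character of $N'$ on $V$. The Zariski closure of $(\rho, \rho')(N')$ is then a proper
subgroup of $G \times G$ that maps onto both factors. By Goursat's lemma, it is the
graph of an automorphism $\epsilon$ of $G$. The identity $\rho' = \epsilon \circ
\rho$ extends from $N'$ to $N$, because $N'$ is normal and $\rho'(N')$ has trivial
centralizer. Finally, $\epsilon^6$ is inner, and so $\rho$ extends to
$\Gamma_{6m_1}$.
\end{proof}

\section{Proof of the theorem about abelian coverings}

Let $N$ be as in Theorem~\ref{thm:abelian}. We may assume that the image of $X$ does
not lie in a translate of a proper subtorus of $A$, and that $r = \dim A \geq 1$. Then
$Q = \Gamma/N$ is a lattice in $\CC^r$, and we have a proper $Q$-equivariant
holomorphic map $y \colon Y \to \CC^r$. For nonzero $q \in \CC^r$, the form $\theta_q
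= \sum_j \bar{q}_j \, dy_j$ is nonzero, and $N \subseteq K_{\theta_q}$ by
Lemma~\ref{lem:fg}.

\subsection{Reduction steps}

We shall estimate degrees by means of heights. Choose a finite generating set $W
\subseteq N$ such that, in each rank up to $n$, every trace function is a polynomial
with rational coefficients in the traces of elements of $W$ \cite{Procesi}. Fix two
integers $\delta, M \geq 1$. We call a representation of rank at most $n$
\emph{admissible} if it is defined over a number field of degree at most $\delta$,
and all its eigenvalues are integral over $\ZZ[1/M]$. Put
\[
	E(\rho) = 1 + \max_{\lambda, v} \, \bigl\lvert \log \abs{\lambda}_v \bigr\rvert,
\]
where $\lambda$ runs over the eigenvalues of the matrices in $\rho(W)$, and $v$ over
the absolute values on $\bar{\QQ}$ that extend the usual ones on $\QQ$. Our choice of
$W$ gives, for each $\gamma \in N$, a constant $C_{\gamma}$ with
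\begin{equation} \label{eq:trace}
	\log \abs{\tr \rho(\gamma)}_v \leq C_{\gamma} E(\rho) \quad \text{for all $v$.}
\end{equation}
The traces of the powers of a matrix control its eigenvalues. The function $e(q) =
E(\rho^q)$ therefore satisfies
\begin{equation} \label{eq:Harnack}
	e(q + q') \leq C^{1 + \abs{q'}} e(q).
\end{equation}

\begin{proposition} \label{prop:height}
There are constants $C$ and $\kappa$, depending on $n$, $\delta$, and $M$, such that
$E(\rho^q) \leq C (1 + \abs{q})^{\kappa} E(\rho)$ for every admissible $\rho$ and
every $q \in Q$.
\end{proposition}

\begin{lemma}
Proposition~\ref{prop:height} implies Theorem~\ref{thm:abelian}.
\end{lemma}

\begin{proof}
Each irreducible component of $\Hom(N, \GL_n)$ over $\QQ$ has an integral model that
is finite over some $\ZZ[1/M][x_1, \dotsc, x_p]$. For suitable $\delta$, all points
$\rho$ above $x \in \ZZ^p$ are admissible, and $E(\rho) \leq C \log(2 + \abs{x})$. Let
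$c = \tr \rho^q(\gamma)$, and let $T^l + a_1 T^{l-1} + \dotsb + a_l$ be its minimal
polynomial over $\QQ[x]$. By \eqref{eq:trace} and Proposition~\ref{prop:height},
\[
	\log \abs{a_i(x)} \leq i \, C (1 + \abs{q})^{\kappa} \log(2 + \abs{x})
		\quad \text{for $x \in \ZZ^p$.}
\]
Thus $\deg a_i \leq i \, C (1 + \abs{q})^{\kappa}$, and the equation for $c$ gives
the desired bound on its growth at all complex points.
\end{proof}

\begin{lemma}
It suffices to prove Proposition~\ref{prop:height} for absolutely irreducible
representations whose determinant has finite order.
\end{lemma}

\begin{proof}
The absolutely irreducible constituents of $\rho$ are defined over an extension of
bounded degree, and $E(\rho^q)$ is the maximum of the corresponding numbers for them.
We may thus increase $\delta$ and assume that $\rho$ is absolutely irreducible.
Extracting roots of $\det \rho$ on a basis of the free part of $H_1(N, \ZZ)$, and
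increasing $\delta$ again, we can write $\rho = \rho_0 \otimes \chi$, where both
factors are admissible and $\det \rho_0$ has finite order. Both $E(\rho_0)$ and
$E(\chi)$ are at most $2E(\rho)$, and $E(\rho^q) \leq E(\rho_0^q) + E(\chi^q)$.

It remains to deal with $\chi$. A nontrivial character $\xi$ of $Q$ occurs in $H^1(N,
\CC)$ if and only if $H^1(X, \CC_{\xi^{-1}}) \neq 0$. There are finitely many such
$\xi$, and the cohomology support locus is a finite union of torsion translates of
subtori \cite{Campana-GL,Wang}. All of them therefore have finite order. Hence $Q$
acts with polynomial growth on $H^1(N, \RR)$, which contains the classes $\log
\abs{\chi}_v$.
\end{proof}

\subsection{Polynomial growth}

Let $\rho \colon N \to \GL_l(F)$ be admissible and absolutely irreducible, with
determinant of finite order. The number of places of $F$ that are archimedean or
divide $M$ is bounded. Fix such a place $v$, let $k$ be $\CC$ or $F_v$ accordingly,
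and let $\Delta$ be the space of norms on $M_l(k)$, on which $N$ acts by $\Ad \rho$.
We write $q$ for the image in $Q$ of an element $g \in \Gamma$. All constants below
are independent of $\rho$.

By Lemma~\ref{lem:area} and the compactness of the unit sphere in $\CC^r$, there is a
compact set $D \subseteq \Xt$ such that
\begin{equation} \label{eq:uniform}
	\abs{q}^2 L \bigl( \Ad \rho^g(\gamma) \bigr)^2 \leq C \int_{gD} \mu_{\theta_q}(u)
		\quad \text{for $\gamma \in W$ and $g \in \Gamma$.}
\end{equation}
We may assume that $D$ contains a fundamental domain. The images of the sets $gD$,
one for each $q$, then cover $Y$ with bounded multiplicity. Choose $b$ with $\abs{y -
q} \leq b$ on $gD$. For each $q \in Q$, also choose $q^- \in Q$ at bounded distance
from $q$, with $\abs{q^-} \leq \max(0, \abs{q} - b)$. For $0 < \varepsilon \leq 1$,
put
\[
	f = \exp \bigl( -\varepsilon \abs{y}^2/2 \bigr), \qquad
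	\Phi(\varepsilon) = \sum_{q \in Q} e(q)^2 \exp \bigl( -\varepsilon \abs{q}^2 \bigr).
\]
The series converges by \eqref{eq:Harnack}. We shall bound its logarithmic
derivative, in the spirit of Almgren's frequency function.

\paragraph{Step 1}
We construct a map of controlled energy. By Burnside's theorem, for each $q$ there
are words $w_1, \dotsc, w_{l^2}$ of length at most $l^2$ in $W$ such that the
matrices $\rho^g(w_i)$ form a basis of $M_l(F)$. The same words work for all $g$
above $q$. Let $p(g) \in \Delta$ be the norm for which this basis is orthonormal.
Then $p$ is equivariant.

For $s$ in a fixed finite set, the basis attached to $gs$ consists of values of
$\rho^g$ on elements of a fixed finite subset of $N$. Express it in the basis
attached to $g$ by using the trace form. Each coefficient is a polynomial in traces
of $\rho^g$, taken from a fixed finite list, divided by
\[
	\alpha = \det \bigl( \tr \rho^g(w_i w_j) \bigr) \neq 0.
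\]
The number $\alpha$ is integral over $\ZZ[1/M]$, and $\log \abs{\alpha}_{v'} \leq C
e(q)$ at every place $v'$, by \eqref{eq:trace}. The product formula now gives $\log
\abs{\alpha}_v \geq -C e(q)$. The same reasoning applies to the inverse change of
basis, and so $\dist(p(g), p(gs)) \leq C e(q)$ by \eqref{eq:length} and
\eqref{eq:Harnack}.

Lemma~\ref{lem:interpolate} thus produces $u_0$ with $\abs{du_0} \leq C e(q)$ on $gD$.
On this set, $f^2 \leq \exp(-\varepsilon \abs{q^-}^2)$; moreover, $e(q) \leq C
e(q^-)$. Therefore
\begin{equation} \label{eq:energy}
	\int_Y f^2 \, \psi_{u_0} \wedge \omega^{d-1} \leq C \Phi(\varepsilon).
\end{equation}

\paragraph{Step 2}
We apply the Bochner formula. With $\sigma = \sum_j \bar{y}_j \, dy_j$, one has
\[
	2 f \, dd^c f = f^2 \Bigl( \varepsilon^2 \, i \sigma \wedge \bar{\sigma}
		- 2 \varepsilon \sum_j i \, dy_j \wedge d\bar{y}_j \Bigr).
\]
Let $R^2 \geq 1/\varepsilon$, and put $\eta = \eta_0(y/R)$, where $\eta_0 \geq 0$ is a
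fixed test function equal to $1$ on the unit ball. Let $u$ be the minimizer with
boundary values $u_0$ on a set $\Omega$ that contains the support of $\eta$.
Proposition~\ref{prop:Bochner} and \eqref{eq:energy} give
\[
	\varepsilon^2 \int_{\abs{y} \leq R} f^2 \, \psi_u \wedge i\sigma \wedge \bar{\sigma}
		\wedge \omega^{d-2}
	\leq C \varepsilon \int_{\Omega} f^2 \, \psi_u \wedge \omega^{d-1}
	\leq C \varepsilon \, \Phi(\varepsilon).
\]
On $gD$, we have $i \theta_q \wedge \bar{\theta}_q \leq 2 i \sigma \wedge
\bar{\sigma} + C \omega$ and $f^2 \geq \exp(-\varepsilon (\abs{q} + b)^2)$. Sum
\eqref{eq:uniform} over $\abs{q} \leq R - b$ with these weights, and let $R \to
\infty$. For each $\gamma \in W$, we obtain
\[
	\sum_{q \in Q} \abs{q}^2 L \bigl( \Ad \rho^g(\gamma) \bigr)^2
		\exp \bigl( -\varepsilon (\abs{q} + b)^2 \bigr)
	\leq \frac{C}{\varepsilon} \Phi(\varepsilon).
\]

\paragraph{Step 3}
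The eigenvalues of $\Ad \rho^g(\gamma)$ are the ratios of those of $\rho^g(\gamma)$,
whose product has absolute value $1$. By \eqref{eq:length}, $e(q) - 1$ is therefore at
most the largest of the numbers $L(\Ad \rho^g(\gamma))$, as $\gamma \in W$ and $v$
vary. Summing the last inequality over $\gamma$ and $v$ gives
\[
	\sum_{q \in Q} \abs{q}^2 e(q)^2 \exp \bigl( -\varepsilon (\abs{q} + b)^2 \bigr)
	\leq \frac{C}{\varepsilon} \Phi(\varepsilon).
\]
Here we were able to replace $e(q) - 1$ by $e(q)$ because $\sum_q \abs{q}^2
\exp(-\varepsilon \abs{q}^2) \leq C \varepsilon^{-r-1}$, whereas $\Phi(\varepsilon)
\geq \varepsilon^{-r}/C$.

To remove the shift by $b$, note that $\abs{q}^2 \leq 2 \abs{q^-}^2 + C$ and $e(q)
\leq C e(q^-)$, and that $\abs{q^-} + b \leq \abs{q}$ whenever $q^- \neq 0$. It
follows that
\[
	-\Phi'(\varepsilon) = \sum_{q \in Q} \abs{q}^2 e(q)^2
		\exp \bigl( -\varepsilon \abs{q}^2 \bigr)
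	\leq \frac{\kappa}{\varepsilon} \Phi(\varepsilon)
\]
for some constant $\kappa$. Hence $\Phi(\varepsilon) \leq \varepsilon^{-\kappa}
\Phi(1)$, and $\Phi(1) \leq C e(0)^2$ by \eqref{eq:Harnack}. With $\varepsilon = (1 +
\abs{q})^{-2}$, a single term of the series gives $e(q) \leq C (1 + \abs{q})^{\kappa}
e(0)$. This proves Proposition~\ref{prop:height}, and with it
Theorem~\ref{thm:abelian}. \qed

\end{document}
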